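# An elementary proof that Laplace eigenfunctions extend to the complex crown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krötz and Schlichtkrull proved that every eigenfunction of the Laplace–Beltrami operator on a Riemannian symmetric space of non-compact type extends holomorphically to the complex crown. We give a short, self-contained proof. One identity in the enveloping algebra shows that, along each $G$-orbit in the crown, a continued eigenfunction satisfies an elliptic equation on the real group $G$. The estimate that proves real analyticity therefore continues the function along every path in the crown.

## 1. Introduction

Let $X=G/K$ be a Riemannian symmetric space of non-compact type, with Laplace–Beltrami operator $\Delta$. Here $G$ is a connected semisimple Lie group contained in a complexification $G_{\mathbb C}$, and $K$ is a maximal compact subgroup with complexification $K_{\mathbb C}\subset G_{\mathbb C}$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, let $\mathfrak a\subset\mathfrak p$ be maximal abelian, and let $\Sigma$ be the set of restricted roots. Put
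$$
\Omega=\{Y\in\mathfrak a:\ |\alpha(Y)|<\pi/2\ \text{ for all }\alpha\in\Sigma\},\qquad
\widetilde\Xi=G\exp(i\Omega)K_{\mathbb C}.
$$
The *complex crown* of Akhiezer and Gindikin [1] is $\Xi=\widetilde\Xi/K_{\mathbb C}\subset G_{\mathbb C}/K_{\mathbb C}$.

**Theorem 1** ([4, Theorem 3.2]). *If $f\in C^\infty(X)$ and $\Delta f=\lambda f$ for some $\lambda\in\mathbb C$, then $f$ extends to a holomorphic function on $\Xi$.*

There is no restriction on the rank of $X$ or on the growth of $f$.

### Previous proofs

Krötz and Stanton [5] proved the theorem for joint eigenfunctions of all invariant differential operators, using the solution of the Helgason conjecture [3]. Krötz and Schlichtkrull [4] proved it in general. Their proof, the simplest I know of, has four stages.

1. Analytic elliptic regularity, with a radius independent of the solution, extends $f$ to a neighbourhood of $X$.
2. Zerner's theorem on continuation across non-characteristic hypersurfaces [10], applied to a family of tubes, extends $f$ to the regular part of $\Xi$.
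3. Bochner's tube theorem crosses the walls of the Weyl chambers, one flat at a time.
4. The resulting functions are glued, using the fibres and the quotient topology of $G\times\Omega\to\Xi$. A removable singularity argument then gives holomorphy.

Camporesi and Krötz [2] adapted this method to homogeneous harmonic spaces. Simon [8, Appendix A] extended it to non-linear groups.

### What is new

The theorem is not new; the proof is. We show that **the first stage alone suffices**, because it can be repeated at every point of the crown. The reason is identity (3) below. Stages 2–4 are replaced by ordinary analytic continuation along paths. No theorem on continuation across hypersurfaces or on envelopes of holomorphy is needed. Regular and singular points are treated alike, and no root vectors or Weyl chambers appear.

The proof is in Section 3. It uses two classical facts, stated in Section 2, versions of which are also used in [4]. We prove both from scratch in Section 4. Beyond basic Lie theory, the only results used without proof are Sobolev's inequality, invariance of domain, and the identity and monodromy theorems. Section 5 obtains the $K$-finite generalization in [4] by the same argument.

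Several ingredients have precedents. At the base point, (3) is the familiar device of passing from the Casimir element to Nelson's Laplacian [7]. The invertibility of $\cos(\operatorname{ad}Y)$ also underlies the symbol computation in [4]. Continuing a solution through totally real submanifolds on which its equation stays elliptic is standard in complex scaling [9], and ellipticity on $NA$-orbits is used in [2]. The $G$-orbits used here are in general not totally real. We obtain ellipticity by adding their tangential Cauchy–Riemann equations to the Casimir equation.

## 2. Notation and two classical facts

The enveloping algebra $U(\mathfrak g_{\mathbb C})$ acts by left-invariant differential operators on smooth functions on $G$ and on holomorphic germs on $G_{\mathbb C}$. These actions are compatible with restriction to $G$. A holomorphic germ at $e$ is determined by its restriction to $G$.

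The metric of $X$ comes from an invariant form $B$ on $\mathfrak g$ which is a positive multiple of the Killing form on each simple ideal. Choose a $B$-orthonormal basis $(P_a)$ of $\mathfrak p$ and a $(-B)$-orthonormal basis $(Q_j)$ of $\mathfrak k$. The Casimir element
$$
C=\sum_a P_a^2-\sum_j Q_j^2
$$
is $\operatorname{Ad}(G_{\mathbb C})$-invariant and acts as $\Delta$ on right $K$-invariant functions. So the $\lambda$-eigenspace of $\Delta$ is the space $\mathcal E$ of all $f\in C^\infty(G)$ satisfying
$$
Cf=\lambda f,\qquad Af=0\quad(A\in\mathfrak k_{\mathbb C}). \tag{1}
$$
It is stable under the left translations $f^g(x)=f(gx)$, $g\in G$.

Let $\theta$ be the Cartan involution, extended complex linearly. For $Y\in\mathfrak p$, the operator $\operatorname{ad}Y$ is symmetric for the inner product $-B(\cdot,\theta\,\cdot)$. Since $\mathfrak p=\operatorname{Ad}(K)\mathfrak a$, the set
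$$
\Omega_{\mathfrak p}:=\operatorname{Ad}(K)\Omega=\{Y\in\mathfrak p:\ \|\operatorname{ad}Y\|<\pi/2\}
$$
is open and convex in $\mathfrak p$.

**Lemma A** (polar coordinates; cf. [1]). *The set $\widetilde\Xi$ is open in $G_{\mathbb C}$, and $(S,Y,k)\mapsto\exp(S)\exp(iY)k$ is a homeomorphism $\mathfrak p\times\Omega_{\mathfrak p}\times K_{\mathbb C}\to\widetilde\Xi$.*

**Lemma B** (analytic regularity; cf. [6]). *Let $\lambda\in\mathbb C$ and*
$$
L_t=\sum_{j=1}^m V_j(t)^2+W(t),\qquad 0\le t\le1,
$$
*where $V_j(t)\in\mathfrak g$ and $W(t)\in\mathfrak g_{\mathbb C}$ are continuous in $t$, and the $V_j(t)$ span $\mathfrak g$ for each $t$. There is an open neighbourhood $N$ of $e$ in $G_{\mathbb C}$ with the following property. If $u\in C^\infty(G)$ and $L_tu=\lambda u$ for some $t$, then $u$ agrees near $e$ with a function holomorphic on $N$.*

## 3. Proof of Theorem 1

### Step 1. An elliptic operator for each point of the crown

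Let $z=\exp(S)\exp(iY)k\in\widetilde\Xi$. Since $\|\operatorname{ad}Y\|<\pi/2$, the operator $\cos(\operatorname{ad}Y)$ is invertible. It preserves $\mathfrak k$, because the cosine is even. Put $T_j=\tan(\operatorname{ad}Y)Q_j\in\mathfrak g$. Then
$$
Q_j+iT_j=e^{i\operatorname{ad}Y}\cos(\operatorname{ad}Y)^{-1}Q_j\in e^{i\operatorname{ad}Y}\mathfrak k,
$$
so
$$
Z_j:=\operatorname{Ad}(\exp S)(Q_j+iT_j)\in\operatorname{Ad}(z)\mathfrak k_{\mathbb C}. \tag{2}
$$
Let a bar denote conjugation with respect to $\mathfrak g$. Since $(Q-iT)(Q+iT)=Q^2+T^2+i[Q,T]$, we have
$$
L_z:=C+2\sum_j\overline{Z_j}Z_j
=\operatorname{Ad}(\exp S)\Big(\sum_aP_a^2+\sum_jQ_j^2+2\sum_jT_j^2+2i\sum_j[Q_j,T_j]\Big). \tag{3}
$$
The right side is a sum of squares of real vectors spanning $\mathfrak g$, plus an element of $\mathfrak g_{\mathbb C}$. By Lemma A these vectors depend continuously on $z$. So Lemma B applies to the operators $L_z$ along any path in $\widetilde\Xi$. By (2),
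$$
Cu=\lambda u\ \text{ and }\ \big(\operatorname{Ad}(z)\mathfrak k_{\mathbb C}\big)u=0
\quad\Longrightarrow\quad L_zu=\lambda u. \tag{4}
$$

Taking $z=e$, we see that each $f\in\mathcal E$ defines a holomorphic germ $f_0$ at $e\in G_{\mathbb C}$. The same holds for its translates, so $f$ is real analytic on $G$. By the identity theorem, $f_0$ and all its analytic continuations satisfy (1).

### Step 2. Continuation along paths

Let $\gamma:[0,1]\to\widetilde\Xi$ be a path with $\gamma(0)=e$. Let $N$ be the neighbourhood given by Lemma B for the family $L_{\gamma(t)}$. Choose $\eta>0$ such that $\gamma(s)\in N\gamma(t)$ whenever $|s-t|\le\eta$.

Suppose that, for **every** $f\in\mathcal E$, the germ $f_0$ continues along $\gamma|_{[0,t]}$ to a germ $f_t$ at $z=\gamma(t)$. This holds for $t=0$. We show that it then holds for $\min(t+\eta,1)$.

First, for each $f\in\mathcal E$,
$$
(f^h)_t(z)=f_t(hz)\qquad\text{for all $h\in G$ near $e$.} \tag{5}
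$$
Indeed, the continuation of $f_0$ is given by a finite chain of holomorphic functions $F_1,\dots,F_n$. These are defined near consecutive closed arcs of $\gamma|_{[0,t]}$, and consecutive functions agree near the common endpoint. For $h$ near $e$, the functions $x\mapsto F_j(hx)$ form such a chain for $(f^h)_0$.

Now fix $f\in\mathcal E$ and define a function on all of $G$ by
$$
u(g)=(f^g)_t(z).
$$
Applying (5) to $f^g$ gives, for each fixed $g$,
$$
u(gh)=(f^g)_t(hz)\qquad\text{for all $h\in G$ near $e$.}
$$
Hence $u$ is smooth. Since $\exp(\operatorname{Ad}(z)A)\,z=z\exp A$ for $A\in\mathfrak g_{\mathbb C}$, it also follows that
$$
\big((\operatorname{Ad}(z)D)u\big)(g)=\big(D(f^g)_t\big)(z),\qquad D\in U(\mathfrak g_{\mathbb C}). \tag{6}
$$
The germs $(f^g)_t$ satisfy (1), and $\operatorname{Ad}(z)C=C$. So (6) and (4) give $L_zu=\lambda u$.

By Lemma B, $u$ agrees near $e$ with a holomorphic function $\tilde u$ on $N$. By (5), $\tilde u(h)=f_t(hz)$ for $h$ near $e$ in $G$, and hence for $h$ near $e$ in $G_{\mathbb C}$. Thus $x\mapsto\tilde u(xz^{-1})$ extends the germ $f_t$ to $Nz$. This continues $f_0$ along $\gamma$ up to $\min(t+\eta,1)$. After finitely many steps we reach $t=1$.

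### Step 3. Single-valuedness

By Lemma A, every loop in $\widetilde\Xi$ based at $e$ is homotopic to a loop $k_t$ in $K_{\mathbb C}$. By (1), $f_0$ is locally right $K_{\mathbb C}$-invariant. Its continuation along $k_t$ therefore consists of the germs $x\mapsto f_0(xk_t^{-1})$, and it returns to $f_0$.

By Step 2 and the monodromy theorem, $f_0$ extends to a holomorphic function $F$ on $\widetilde\Xi$. Since $G$ is connected and $f$ is real analytic, $F|_G=f$. Since $K_{\mathbb C}$ is connected and $\mathfrak k_{\mathbb C}F=0$, the function $F$ descends to a holomorphic function on $\Xi$. ∎

## 4. Proofs of the classical facts

### Proof of Lemma A

The map is onto because $G=\exp(\mathfrak p)K$. Its domain is a manifold of the same real dimension as $G_{\mathbb C}$. By invariance of domain, it suffices to prove injectivity.

Suppose $\exp(S)\exp(iY)k=\exp(S')\exp(iY')k'$. Write $\exp(-S')\exp(S)=\exp(H)\,l$ with $H\in\mathfrak p$ and $l\in K$, and put $Y''=\operatorname{Ad}(l)Y\in\Omega_{\mathfrak p}$. Then
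$$
\exp(H)\exp(iY'')K_{\mathbb C}=\exp(iY')K_{\mathbb C}.
$$
Apply the right $K_{\mathbb C}$-invariant map $x\mapsto\operatorname{Ad}(x)\theta\operatorname{Ad}(x)^{-1}\theta$. This gives $RUR=U'$, where
$$
R=e^{\operatorname{ad}H},\qquad U=e^{2i\operatorname{ad}Y''},\qquad U'=e^{2i\operatorname{ad}Y'}.
$$
As operators on $\mathfrak g_{\mathbb C}$, $R$ is positive definite and $U,U'$ are unitary. Uniqueness of the polar decomposition, applied to $U(U^{-1}RU)=U'R^{-1}$, gives
$$
U=U',\qquad U^{-1}RU=R^{-1}.
$$
Taking logarithms in the second equation gives $\operatorname{ad}(U^{-1}H)=-\operatorname{ad}H$, so $U^{-1}H=-H$. But $-1$ is not an eigenvalue of $U$, because $\|2\operatorname{ad}Y''\|<\pi$. Hence $H=0$, and so $S=S'$ and $l=e$. Taking principal logarithms in $U=U'$ now gives $Y=Y'$. Finally $k=k'$. ∎

### Proof of Lemma B

We use Caccioppoli's inequality on nested balls, as in the classical proofs of analyticity [6]. There are no commutators to estimate here, because right-invariant vector fields commute with $L_t$.

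Fix a Euclidean norm on $\mathfrak g$, scaled so that $\exp$ is a chart on $\{|Z|<3\}$. Put $G_r=\exp\{|Z|<r\}$, and let $\|\cdot\|_r$ be the $L^2(G_r)$ norm for right Haar measure. The vector fields $V_j=V_j(t)$ are skew-symmetric for this measure. The constants $c_1,c_2,\dots$ below are independent of $t,u,r,\delta$.

By compactness of $[0,1]$, vectors in a bounded subset of $\mathfrak g_{\mathbb C}$ are linear combinations of the $V_j(t)$ with uniformly bounded coefficients. So a solution of $L_tu=\lambda u$ satisfies, pointwise,
$$
\Big|\sum_jV_j^2u\Big|\le c_1\Big(|u|+\sum_j|V_ju|\Big). \tag{7}
$$

For $1\le r<r+\delta\le2$, choose $\chi\in C_c^\infty(G_{r+\delta})$ with $0\le\chi\le1$, with $\chi=1$ on $G_r$, and with $|V_j\chi|\le c_2/\delta$. Put $I=\big(\sum_j\int\chi^2|V_ju|^2\big)^{1/2}$. Integration by parts, (7) and the Cauchy–Schwarz inequality give
$$
I^2=-\sum_j\int\big(2\chi\,(V_j\chi)(V_ju)+\chi^2V_j^2u\big)\,\bar u
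\ \le\ \frac{c_3}{\delta}\,I\,\|u\|_{r+\delta}+c_1\|u\|_{r+\delta}^2 .
$$
Hence $I\le c_4\delta^{-1}\|u\|_{r+\delta}$.

Let $E_1,\dots,E_d$ be a basis of $\mathfrak g$, and let $D_1,\dots,D_d$ be the corresponding right-invariant vector fields. On $G_2$ they are combinations of the $V_j$ with uniformly bounded coefficients, so
$$
\|D_iu\|_r\le c_5\,\delta^{-1}\|u\|_{r+\delta}.
$$
Each $D_iu$ is again a solution. We may therefore apply this inequality $n$ times with $\delta=1/n$, and obtain
$$
\|D_{i_1}\cdots D_{i_n}u\|_1\le(c_5n)^n\|u\|_2\le c_6^{\,n}\,n!\,\|u\|_2 .
$$
Sobolev's inequality bounds the supremum of a function on $G_{1/2}$ by the $L^2(G_1)$ norms of its $D$-derivatives of orders $q\le d$. Since $(n+q)!\le2^{n+q}\,n!\,q!$, we get
$$
\sup_{G_{1/2}}|D_{i_1}\cdots D_{i_n}u|\le c_7\,(2c_6)^n\,n!\,\|u\|_2 . \tag{8}
$$

For $Z=\sum\zeta_iE_i$, put $D_Z=\sum\zeta_iD_i$. When $Z$ is real, $\frac{d^n}{ds^n}u(\exp sZ)=(D_Z^nu)(\exp sZ)$. Taylor's formula, with the remainder bounded by (8), gives
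$$
u(\exp Z)=\sum_{n\ge0}\frac{(D_Z^nu)(e)}{n!}
$$
for small real $Z$. The terms are polynomials in $\zeta$. By (8), the series converges uniformly for complex $\zeta$ with $\sum|\zeta_i|<1/(4c_6)$. This region depends on neither $t$ nor $u$. Take $N$ to be the image under $\exp$ of a ball about $0$ in this region on which $\exp$ is biholomorphic. ∎

## 5. The $K$-finite case

**Theorem 2** ([4, Theorem 3.5]). *Every right $K$-finite eigenfunction of $C$ in $C^\infty(G)$ extends holomorphically to $\widetilde\Xi$.*

*Proof.* Arrange a basis of the span of the right $K$-translates into a row vector $f$. Then $f(gk)=f(g)\tau(k)$ for a matrix representation $\tau$ of $K$. Extend $\tau$ holomorphically to $K_{\mathbb C}$, and write $\tau$ also for its derivative. Replace $\mathcal E$ by the space of smooth row-vector solutions of
$$
Cf=\lambda f,\qquad Af=f\,\tau(A)\quad(A\in\mathfrak k_{\mathbb C}).
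$$
This space is stable under left translations. Section 3 applies with two changes.

First, (6) now gives $Z_ju=uM_j$, where the matrices $M_j=\tau(\operatorname{Ad}(z)^{-1}Z_j)$ are continuous in $z$. So the equation for $u$, and for $f$ itself when $z=e$, becomes
$$
L_zu=\lambda u+2\sum_j(\overline{Z_j}u)M_j .
$$
The proof of Lemma B used the equation only through inequality (7) and the stability of the solution space under the $D_i$. Both hold for this left-invariant system, with a constant in (7) that is uniform along a path. So the conclusion of Lemma B holds for it.

Second, in Step 3 the continuation along a loop $k_t$ in $K_{\mathbb C}$ consists of the germs $x\mapsto f_0(xk_t^{-1})\tau(k_t)$. It again returns to $f_0$.

Thus $f$ extends holomorphically to $\widetilde\Xi$, and so does every linear combination of its components. ∎
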